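# A cleavage threshold for interfaces in brittle fracture, and its absence in perfect plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fracture surfaces of the square-lattice random fuse network are compared analytically with minimum energy surfaces, for thresholds uniform between $1-\delta$ and $1+\delta$. Brittle fracture is proved to have a sharp transition at $\delta_c=3-2\sqrt2$. Below $\delta_c$ a large notched sample breaks along one row for every realization of the disorder. Above $\delta_c$ the damage stays in that row with exponentially small probability, and the length of the initial straight run diverges as $(\delta-\delta_c)^{-2}$. Without a notch, the probability of single-row failure tends to one exactly when $\delta\le(10-3\pi)/(3\pi-4)$. The minimum energy surface of an $L\times L$ sample has width at least $L^{1/3}/\ln L$ for every $0<\delta<1$. At weak disorder the two interfaces therefore belong to different universality classes.

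*PACS numbers: 62.20.Mk, 62.20.Fe, 05.40.-a*

## I. Introduction

Why a slowly growing crack becomes rough is an old question in the statistical physics of fracture. One proposed answer is that the crack behaves like a minimum energy (ME) surface, the cut with the smallest sum of local strengths. That surface governs scalar perfect plasticity [1]. In two dimensions it is expected to have the directed polymer roughness exponent $\zeta=2/3$, however weak the disorder. Early simulations of the brittle random fuse network (RFN) gave nearby values [2,3].

Seppälä, Räisänen and Alava [4] compared the two interfaces in identical samples and concluded that they share a universality class. They found nearly flat surfaces for narrow threshold distributions, but interpreted this as a finite size effect, with rough cracks as the asymptotic behavior.

Larger simulations later gave a local exponent near $0.7$ and a global one between $0.8$ and $0.87$ [5,6]. For power-law distributions these values did not depend on the disorder or on a notch [6]. Bakke and Hansen found instead that the measured exponent depends on the disorder when lattice effects are strong [7].

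The closest analytical work is that of Kahng et al. [8], who used the current enhancement $4/\pi$ next to a broken fuse to argue that narrow distributions give catastrophic growth of one crack. Chouzouris et al. [9] recently estimated, from crack tip stress ratios, the probability that a crack in a beam lattice is deflected. Straight cracks at weak disorder are thus a familiar expectation. To our knowledge their survival as $L\to\infty$ has not been proved, nor has the boundary of that regime been located. Doing so requires control of every fuse from nucleation to the last ligament.

In this paper we obtain such control for the uniform-disorder model of Ref. [4]. We find two exact thresholds,

$$
\delta_1=\frac{10-3\pi}{3\pi-4}=0.1060\ldots,\qquad \delta_c=3-2\sqrt2=0.1715\ldots \tag{1}
$$

The first concerns nucleation and the second propagation. At $\delta=0.1$, one of the values simulated in Ref. [4], the fracture surface has width zero with probability tending to one, while the width of the ME surface diverges.

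Our main tool is the Wiener–Hopf factorization known from single semi-infinite lattice cracks [10,11]. We show that its coefficients have definite signs. This gives inequalities for any set of collinear cracks in a finite sample. No simulations are used, and the decimals below are values of, or bounds on, explicit expressions.

Section II defines the models. Section III bounds the currents around planar cracks. Section IV proves the results on the interfaces, and Section V discusses their scope.

## II. Creating the interfaces

### A. Models

The nodes are $(x,y)$ with $x\in\mathbb Z/L\mathbb Z$ and $0\le y\le L$. Rows $0$ and $L$ are bus bars with a voltage $V=\sigma L$ between them. The fuses have unit conductance. Their thresholds $J$ are independent and uniform on $(a,b)=(1-\delta,1+\delta)$, and we put $\kappa=b/a$. The values in Eq. (1) correspond to $1/\kappa=\pi-7/3=0.8082\ldots$ and to $\kappa=\sqrt2$.

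In brittle fracture, the fuse with the largest ratio of absolute current to threshold is removed and the currents are recomputed. This continues until the broken fuses contain a cut between the bars, the fracture surface. We shall repeatedly use the following fact:

(F) If some fuse carries a current $M$, a fuse carrying at most $M/\kappa$ cannot fail next.

A *layer* consists of the $L$ vertical fuses between two successive rows. A sample *cleaves* if all the fuses that fail belong to one layer. Its fracture surface is then exactly flat. A *notch* is an interval of fewer than $L$ fuses removed in advance from a central layer.

The ME surface is the cut that minimizes $\sum J$. The width $w$ of a surface is the standard deviation, over the columns, of the highest layer in which it crosses the column.

### B. Formation of planar cracks

Suppose that the broken fuses form a proper subset $C$ of one layer. We call its intervals *gaps* and the intact intervals *ligaments*. An intact fuse of the layer is a *tip* if it adjoins a gap, and is *inner* otherwise. Let $n_\pm$ be the numbers of free rows above and below the layer, and let $H=\min(n_+,n_-)$.

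Write $v(x)$ for the voltage across the layer, $i(x)$ for the current, and $M=\max i$. The opening $d=v-i$ equals $v$ on $C$ and vanishes elsewhere. We treat these as periodic functions on $\mathbb Z$, and identify convolution operators with their symbols. The backward and second differences are $\nabla$ and $\Delta$.

For a wavenumber $k$ put $\lambda=2-2\cos k=2\cosh\theta-2$. The impedance of $n$ rows attached to a bar obeys $Z_0=0$ and $1/Z_n=\lambda+1/(1+Z_{n-1})$. The solution is

$$
\tfrac12+Z_n=\frac{t_n}{2\tanh(\theta/2)},\qquad t_n=\tanh[(n+\tfrac12)\theta].
$$

Kirchhoff's laws give $v=V-(Z_{n_+}+Z_{n_-})i$. Equivalently,

$$
i=\sigma-Td,\qquad v=\sigma+Qd,\qquad T=1-Q=\frac{2\tanh(\theta/2)}{t_{n_+}+t_{n_-}}. \tag{2}
$$

Each $Z_n$ with $n\ge1$ is a diagonal resolvent element of a positive definite matrix. Thus $1/T=1+Z_{n_+}+Z_{n_-}$ has simple poles at negative $\lambda$ with positive residues, and its zeros interlace with them:

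$$
T=\prod_l\frac{\lambda+s_l}{\lambda+s'_l},\qquad 0<s_1<s_1'<s_2<s_2'<\cdots . \tag{3}
$$

By partial fractions, the kernel $Q_x$ is a positive combination of exponentials $\nu^{|x|}$ with $0<\nu<1$. Its sum is $1-1/L$. This has two consequences.

First, iteration of Eq. (2) shows that $v(x)/\sigma$ is a mean number of random walk steps. The walk starts at $x$, has step law $Q$, and stops when it is killed or lands on an intact site. Hence $v$ is positive and increases with $C$. Second, $\Delta Q_x\ge0$ for $x\ne0$, so

$$
\Delta v(x)\ge0\quad\text{at every intact }x. \tag{4}
$$

## III. Scaling of the currents

### A. An identity for crack tips

Put $z=e^{\mathrm ik}$. Each factor in Eq. (3) has the form $\lambda+s=\mu^{-1}(1-\mu z)(1-\mu/z)$. Therefore

$$
T=c\,\phi(z)\phi(1/z),\qquad \phi(z)=\prod_l\frac{1-\mu_lz}{1-\nu_lz},\qquad 1>\mu_1>\nu_1>\mu_2>\cdots>0 .
$$

Interlacing fixes the signs of the partial fractions. It gives $\phi=1-\sum_{j\ge1}\phi_jz^j$ and $1/\phi=\sum_{j\ge0}\psi_jz^j$, where $\phi_j$ and $\psi_j$ are positive and decreasing for $j\ge1$. Also $\psi_0=1$ and $\psi_1=\phi_1\le\sum\phi_j=1-\phi(1)<1$. Hence

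$$
\alpha_j=\psi_{j-1}-\psi_j>0\quad(j\ge1),\qquad \beta_j=\phi_{j-1}-\phi_j>0\quad(j\ge2),\qquad \sum_j\alpha_j=1 .
$$

Let $S$ be the shift $x\mapsto x+1$. Apply $(1-S^{-1})/\phi(S^{-1})$, which annihilates constants, to $i=\sigma-Td$. The result is

$$
i(x)=\sum_{j\ge1}\alpha_j\,i(x-j)+c\Big[d(x-1)-(1+\phi_1)d(x)+\sum_{j\ge2}\beta_j\,d(x+j-1)\Big]. \tag{5}
$$

This identity and its mirror image hold for every $C$. At an intact site all terms on the right are nonnegative.

We next identify the coefficients far from the bars. We have $\tanh(\theta/2)\le T\le1$, and $T\to\tanh(\theta/2)=\sqrt{\lambda/(\lambda+4)}$ as $H\to\infty$. The Fourier coefficients of $\ln T$ determine $\ln c$ and $\ln\phi$. With $r=3-2\sqrt2$, dominated convergence gives

$$
c\ge\sqrt2-1,\qquad c\to\sqrt2-1,\qquad \phi(z)\to\sqrt{\frac{1-z}{1-rz}} . \tag{6}
$$

The nonnegative sequences $\alpha_j,\phi_j,Q_x$ have sums at most one and limits of sum one, so they converge in $\ell^1$. In the limit $\alpha_1=2-\sqrt2$, $\alpha_2=r/2$, and

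$$
(j+1)\alpha_{j+1}=(2j-1)\alpha_1\alpha_j-(j-2)r\alpha_{j-1}\qquad(j\ge2).
$$

The limiting sequence decreases, and begins as follows.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\alpha_j$ | .58579 | .08579 | .05025 | .03312 | .02371 | .01799 | .01424 | .01162 | .00972 | .00828 |

Now let $[-n,-1]$ be a gap and $[0,m-1]$ the adjacent ligament. Use Eq. (5) at $x=0,\dots,1-n$, and drop the nonnegative terms that come from outside the gap. Coefficient by coefficient, up to order $z^n$, this gives

$$
c(1-z)\phi(z)\sum_{j=1}^n d(-j)z^j\le i(0)\,z .
$$

The reciprocal of $(1-z)\phi$ has positive coefficients, so $c\,d(-j)\le i(0)(\psi_0+\dots+\psi_{j-1})$. Consequently, at distance $j$ from any intact site,

$$
c\,d\le M(\psi_0+\dots+\psi_{j-1})\le Mj . \tag{7}
$$

This bounds the effect of the gaps beyond the ligament:

$$
c\sum_{j\ge m}\beta_j\,d(j)\le\gamma_mM,\qquad \gamma_m=\sum_{j\ge0}\phi_{m-1+j}\,\psi_j\qquad(m\ge2). \tag{8}
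$$

In the limit (6), the Cauchy formula gives $\phi_j=\pi^{-1}\int_r^1t^{j-1}\sqrt{(1-t)/(t-r)}\,dt$. Thus

$$
\gamma_m\to\frac1\pi\int_r^1t^{m-2}\sqrt{\frac{1-rt}{t-r}}\,dt .
$$

These limits decrease to zero with $m$. Replacing $1-rt$ by $1$ shows that the limit of $\gamma_5$ is below $0.106$.

For $n,m\ge2$, Eq. (5) at $x=0,1,-1$ now shows that each of

$$
|i(0)-c\,d(-1)|,\qquad |i(1)-\alpha_1i(0)|,\qquad c\,|d(-2)-(1+\phi_1)d(-1)| \tag{9}
$$

is at most $(\psi_{n-1}+\gamma_m)M$. This error is $o(M)$ when $n,m,H\to\infty$, whatever the rest of $C$.

### B. Horizontal fuses

From now on, unless stated otherwise, $o(\cdot)$ refers to $L\to\infty$ with $H\ge\varepsilon L$ for a fixed $\varepsilon>0$. It is uniform in $C$.

**Lemma 1.** *Every horizontal fuse carries at most $M/\sqrt2+o(M)$. If $n_+=n_-$, there is no error term.*

*Proof.* If $x$ is intact and $x-1$ is broken, Eqs. (5) and (6) give $0<v(x-1)\le(1+\sqrt2)v(x)$. Together with the mirror statement, this shows that $|\nabla v|\le\sqrt2M$ for every neighboring pair that contains an intact site.

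The horizontal currents in the two rows adjoining the layer are, up to sign,

$$
\tfrac12(\nabla v\pm A\nabla d),\qquad A=\frac{t_{n_+}-t_{n_-}}{t_{n_+}+t_{n_-}} . \tag{10}
$$

Horizontal currents are discrete harmonic in the other rows and vanish on the bars. Next to two broken fuses, such a current is the average of its three neighbors. By the maximum principle, it remains only to show that $A\nabla d=o(M)$.

We have $|A|\le e^{-(2H+1)\theta}\le e^{-H|k|}$ for $|k|\le\pi$. Summing over the Fourier modes gives

$$
|A\nabla d|\le\frac1L\sum_k|k|e^{-H|k|}\sum_xd(x)\le H^{-2}\sum_xd(x),
$$

where $x$ runs over one period. If all gaps are shorter than $\sqrt L$, this is $o(M)$ by Eq. (7).

Otherwise we use $\sum d\le\sigma L^2$, which follows by summing Eq. (2), and show that $M/\sigma\to\infty$. At a tip of the long gap, $v/\sigma$ is at least the mean time the walk takes to land outside that gap. By Fatou's lemma, its lower limit is at least the mean first weak ladder time of a symmetric random walk. That mean is infinite [12]. ∎

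### C. Vertical fuses

Vertical currents are harmonic on each side of the layer, with a reflecting condition at the bar. It therefore suffices to bound the current $\tilde\imath(x)$ in an adjacent layer. This current is a weighted average of the $i(x')$.

The weights converge in $\ell^1$ to $p_{|x-x'|}$, where $p_x=\pi^{-1}\int_0^\pi e^{-\theta}\cos kx\,dk$. The $p_x$ decrease for $x\ge0$, because $e^{-\theta}=\frac2\pi\int_0^\pi\frac{\sin^2t\,dt}{\lambda+2-2\cos t}$ makes them a mixture of decaying exponentials. The first values are

$$
p_0=1-\frac2\pi,\quad p_1=\frac2\pi-\frac12,\quad p_2=\frac{10}{3\pi}-1,\quad p_3=\frac{38}{3\pi}-4,
$$

that is, $.36338,\ .13662,\ .06103,\ .03192$. The node rule and Eq. (10) also give

$$
\tilde\imath=i-\tfrac12\Delta v+o(M). \tag{11}
$$

We need a few limiting values of $Q$. They are $Q_0=1/2$ and $Q_x=(I_{x-1}-I_x)/2$ for $x\ge1$, where

$$
I_x=\frac1\pi\int_0^\pi\frac{\sin[(x+\frac12)k]}{\sqrt{1+\sin^2(k/2)}}\,dk .
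$$

Here $I_0=1/2$, and integration by parts gives $(x+1)I_{x+1}=3(2x+1)I_x-xI_{x-1}-4/\pi$.

| $x$ | 1 | 2 | 3 | 4 | 5 | 8 |
|---|---|---|---|---|---|---|
| $Q_x$ | .13662 | .04648 | .02019 | .01080 | .00670 | .00253 |

For one broken fuse at the origin, Eq. (2) gives $v=\sigma(1+2Q)$ in the limit. By Eq. (11), $\tilde\imath/\sigma$ equals $.7268,\ 1,\ 1.0291,\ 1.0235$ at $|x|=0,1,2,3$. By Eq. (4), $\tilde\imath\le i$ farther out. Up to $o(\sigma)$, therefore,

$$
M=\frac4\pi\sigma,\qquad \max\tilde\imath=\tilde\imath(\pm2)=\Big(4-\frac{28}{3\pi}\Big)\sigma=\Big(\pi-\frac73\Big)M . \tag{12}
$$

Moreover $i(x)<1.022\,\sigma$ for $|x|\ge4$, and every fuse other than the two tips carries less than $0.86M$.

For larger cracks we distinguish two families of states.

- *Type A:* $C$ is one gap of length at least nine, or at most four fuses of the layer are intact.
- *Type B:* $C$ is one gap of length at least two, or two gaps separated by a *bridge* of one or two fuses, or at most six fuses of the layer are intact.

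**Lemma 2.** *Put $\rho=0.70$ for type A and $\rho=0.807$ for type B. Every vertical fuse outside the layer carries at most $\rho M+o(M)$. The same holds for the inner fuses if more than four (type A) or six (type B) fuses are intact.*

*Proof.* With at most four or six intact fuses, it suffices to add the largest weights. They give $p_0+2p_1+p_2<0.698$ and $p_0+2p_1+2p_2+p_3<0.791$.

In the other cases there is a main ligament $[0,m-1]$ with $m\ge5$, and it contains all inner fuses. Let $X$ be their largest current. By Eq. (4) and reflection we may assume $X=i(1)$. In Eq. (5) at $x=1$, let $\tau$ and $\omega$ be the total weights $\alpha_j$ of the tips and of the broken sites. Then $X\le\tau M+(1-\tau-\omega)X+\gamma_mM$, so

$$
\frac XM\le\frac{\tau+\gamma_m}{\tau+\omega}. \tag{13}
$$

Passing to subsequences, we may assume that $m$ is fixed or tends to infinity. If $m$ is fixed, then $\tau+\omega\to1$. The limiting bound is $\alpha_1+\gamma_5<0.692$ for one gap, and $\alpha_1+\alpha_3+\alpha_4+\gamma_5<0.776$ for two.

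If $m\to\infty$, then $\gamma_m\to0$ and periodic images have vanishing weight. Call the gap containing $-1$ the *near* gap. Monotonicity of the $\alpha_j$ gives the following bounds.

| State | $\tau\le$ | $\omega\ge$ | $\limsup X/M<$ |
|---|---|---|---|
| one gap, of length $\ge9$ | $\alpha_1+\alpha_{10}$ | $\alpha_2+\dots+\alpha_{10}$ | 0.700 |
| near gap of length $\ge3$ | $\alpha_1+3\alpha_5$ | $\alpha_2+\alpha_3+\alpha_4$ | 0.796 |
| at least six broken fuses | $\alpha_1+\alpha_3+\alpha_4+\alpha_8$ | $\alpha_2+\alpha_5+\dots+\alpha_9$ | 0.807 |

There remain finitely many shapes, with at most five broken fuses and a near gap of length one or two. For these we may use the limiting kernel $Q$.

Let $x_0$ be the intact site just behind the near gap. We compare the contributions of each gap to $X-\sigma$ and to $i(x_0)-\sigma$.

- A near gap of length one contributes in the ratio $Q_2/Q_1<0.35$.
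- For length two, Eq. (2) gives $d(-2)\ge d(-1)$. The ratio is then at most $(Q_2+Q_3)/(Q_1+Q_2)<0.37$.
- A site of the far gap is at a distance $j\le5$ from $x_0$, and at least $j+3$ from site $1$. Since $Q$ is log-convex, the ratio is at most $Q_8/Q_5<0.38$.

Hence $X\le0.38M+0.62\sigma$. If $C$ contains two adjacent sites, monotonicity in $C$ gives

$$
M/\sigma\ge1+\frac{Q_1+Q_2}{1/2-Q_1}>1.5 .
$$

If it has a bridge of length one, then $M/\sigma\ge1+2Q_1/(1/2-Q_2)>1.6$. In both cases $X<0.794M$. The only other shape is two broken fuses at distance three. There $d=\sigma/(1/2-Q_3)$ and

$$
\frac XM=\frac{\sigma+(Q_2+Q_5)d}{\sigma+(Q_1+Q_2)d}<0.805 .
$$

This proves the claim for inner fuses.

We finally bound $\tilde\imath$, omitting terms $o(M)$. At an inner site $\tilde\imath\le X$, by Eqs. (4) and (11). At a broken site $\tilde\imath\le(1-p_0)M<0.64M$. At a tip of type A,

$$
\tilde\imath/M\le p_0+p_3+0.7(1-p_0-p_1-p_2-p_3)<0.69 .
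$$

Consider a tip $x$ of type B, with $x-1$ broken. If $x+1$ or $x+2$ is also broken, then $\tilde\imath/M\le1-p_1-p_2<0.803$. Otherwise $x+1$ is inner. There are at most four tips, with total weight at most $p_0+3p_2$, so

$$
\tilde\imath/M\le p_0+3p_2+0.807(1-p_0-p_1-3p_2)<0.803 .\qquad∎
$$

### D. Long cracks

Each tip has two *side fuses*. These are the horizontal fuses that join its ends to the ends of its broken neighbor.

**Lemma 3.** *Let $C$ be one gap of length $n$, with $n\to\infty$ and $L-n\to\infty$. Up to $o(M)$, the tips carry $M$ and the four side fuses carry $M/\sqrt2$. All other fuses carry at most $(2-\sqrt2)M$. Among these, the horizontal fuses, and the vertical fuses directly above or below the gap or a tip, carry at most $M/2$. Directly above a tip the current is $M/2$.*

*Proof.* Both tips carry $M$, by symmetry and Eq. (4). Equation (9) gives

$$
\big(v(-2),v(-1),v(0),v(1)\big)/M\to\big(2+\sqrt2,\ 1+\sqrt2,\ 1,\ 2-\sqrt2\big).
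$$

By Eq. (10), a side fuse carries $M/\sqrt2$, and its neighbors in the same row carry $M/2$ and $(\sqrt2-1)M/2$. The node rule then gives $(\sqrt2-1)M$ for its neighbor in the next row. The maximum principle bounds the other horizontal currents by $M/2$.

Equation (11) gives $\tilde\imath=M/2$ at a tip. At a broken site only one side of the gap contributes in the limit, so $\tilde\imath\le(1-p_0)M/2$. At inner sites, $\tilde\imath\le i\le(2-\sqrt2)M$. ∎

## IV. Scaling of interfaces

### A. Notched samples

**Theorem 1.** *Let the notch have length $n\ge9$.*

*(a) If $\delta<\delta_c$ and $L\ge L_0(\delta)$, the sample cleaves for every realization of the thresholds. For large odd $L$ this also holds at $\delta=\delta_c$.*

*(b) If $\delta_c<\delta\le1$, it cleaves with probability at most $Ke^{-(L-n)/K}$, where $K=K(\delta)$.*

*Proof.* (a) The initial state has type A. By Lemmas 1 and 2 and fact (F), the next failure is in the layer. It is at a tip unless at most four fuses remain. The new state therefore has type A again, and induction applies. For odd $L$ we have $n_+=n_-$, so Lemma 1 has no error term and $\kappa=\sqrt2$ is allowed.

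(b) Consider the *planar process*, in which only fuses of the given layer may fail. It depends only on the thresholds in that layer, and it agrees with the true process when the sample cleaves. At each step, scale the load so that the failing fuse is at its threshold. Then $M\le b$.

Divide the intact part of the layer into blocks of $3R$ fuses. Call a block *special* if its thresholds exceed $b-\eta$ and form a strictly concave sequence. Blocks are special independently, with some probability $\pi_0>0$.

The intact part of a special block is an interval that loses fuses only at its ends. Indeed, a failure at an interior site $x$ would require $i(x)=J(x)$ and $i(x\pm1)\le J(x\pm1)$. This would give $\Delta v(x)\le\Delta J(x)<0$, contrary to Eq. (4).

Consider the first time that one end of the block loses its $(R+1)$th fuse. That fuse has at least $R$ broken sites behind it, and begins a ligament of length at least $R$. By Eqs. (9) and (10), one of its side fuses carries at least

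$$
\frac{d(-1)-i(0)}2\ge\frac{c^{-1}-1}{2}(b-\eta)-\frac{b}{2c}(\psi_{R-1}+\gamma_R).
$$

As $R,H\to\infty$ the right side tends to $(b-\eta)/\sqrt2$. Since $b/\sqrt2>a$, we can fix $\eta$, $R$ and $H_0$ so that it exceeds $a+\eta$ for all $H\ge H_0$.

Cleavage requires the threshold of this side fuse to exceed $a+\eta$. Given the thresholds in the layer, these are conditions on distinct, independent thresholds. The probability of cleavage is therefore at most

$$
\Big(1-\frac{\pi_0\eta}{b-a}\Big)^{\lfloor(L-n)/3R\rfloor}.\qquad∎ \tag{14}
$$

The proof of Eq. (14) applies to any layer with $H\ge H_0$, and also to $n=0$.

### B. Unnotched samples

**Theorem 2.** *Let $\Pi_L$ be the probability that an unnotched sample cleaves.*

*(a) For $0<\delta\le\delta_1$, $\Pi_L\to1$.*

*(b) For $\delta_1<\delta<\delta_c$, $0<\liminf\Pi_L\le\limsup\Pi_L<1$.*

*(c) For $\delta_c<\delta\le1$, $\Pi_L=O(1/L)$.*

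*Proof.* The weakest vertical fuse fails first, and its layer is uniformly distributed. Its threshold tends to $a$ in probability. Given that threshold, the other vertical thresholds are independent and uniform above it. In (a) and (b) we may assume $H\ge\varepsilon L$, at the cost of a probability $2\varepsilon+o(1)$.

(a) Here $1/\kappa\ge\pi-7/3$. By Eq. (12) and Lemma 1, the second failure can be outside the layer only if both tips have thresholds $b-o(1)$. The probability of this tends to zero. Within the layer, fact (F) restricts the second failure to a distance at most three from the first. The state then has type B.

Since $0.807<\pi-7/3$, Lemmas 1 and 2 keep each later failure in the layer. It is at a tip unless at most six fuses remain, so type B is preserved. Finally let $\varepsilon\to0$.

(b) With probability bounded below, the eight fuses on each side of the first failure have thresholds less than $1.1a$. As long as the crack is one gap of length at most eight, both tips carry $M$ and all other fuses carry less than $0.86M$. Since $0.86<1/1.1$, a tip fails. The state thus reaches type A, and the argument of Theorem 1(a) gives cleavage.

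There is another event of probability bounded below. On it, the six fuses of the layer within distance three have thresholds close to $b$, and the fuse at $x=2$ in the next layer has a threshold close to $a$. As $\kappa(\pi-7/3)>1$, Eq. (12) shows that this fuse has a larger failure ratio than those six. It also has a larger ratio than the rest of the layer, because $1.029>1.022$. The sample then does not cleave.

(c) The first failure has $H<H_0$ with probability at most $2H_0/L$. For the other layers, sum Eq. (14) with $n=0$. ∎

### C. Deflection of the crack

A failure outside the layer might produce only a dangling branch. We now show that $\delta_c$ is also the threshold for the fracture surface itself, and we find where the crack first turns.

**Theorem 3.** *Let the notch length satisfy $n\to\infty$ and $L-n\to\infty$.*

*(a) For $\delta_c<\delta<1$, the probability that the fracture surface differs from the layer of the notch is bounded away from zero.*

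*(b) Let $\delta_c<\delta<1/(1+2\sqrt2)$. With probability tending to one, the first failure outside the layer is at a side fuse, either after the right tip has advanced $N_+$ steps or after the left tip has advanced $N_-$ steps. The variables $N_\pm$ are asymptotically independent and geometric, $P(N_\pm=j)\to q(1-q)^j$, where*

$$
q=\sqrt2\Big(u^2-\frac{u^3}3\Big),\qquad u=\frac{b/\sqrt2-a}{b-a}=\frac{2+\sqrt2}{4\delta}(\delta-\delta_c). \tag{15}
$$

*Proof.* (a) Let $e$ be the right tip. Three other fuses meet its upper node: the side fuse $s$, a vertical fuse $f$, and a horizontal fuse $e'$. Suppose that $s$ and $f$ fail first and that $J_{e'}<J_e$. Then $e$ and $e'$ are in series, so $e$ can never fail. We show that this event has probability bounded below. Terms $o(M)$ are omitted.

Remove $s$ at fixed total current. The change in the currents has the stream function $(M/\sqrt2)G$ on the faces of the lattice. Here $G$ is the probability that a simple random walk on the faces reaches the face $F$ above $s$ before it reaches the notch.

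At the face across $f$ from $F$, the value of $G$ is at most the probability of reaching $F$ before the single face below $s$. That probability tends to $2/\pi$. This follows from the square-lattice resistances $1/2$ between neighbors and $2/\pi$ across a diagonal [13]. The current in $f$ thus rises to at least

$$
\Big(\frac12+\frac{1-2/\pi}{\sqrt2}\Big)M>0.756M .
$$

The currents in $e$ and in its lower side fuse decrease. Those in the other tip and its side fuses are unchanged in the limit, by recurrence of the walk.

The mean value property gives $|\nabla G|\le3/4$ across every remaining fuse. It gives $|\nabla G|\le3/5$ if the fuse borders neither $F$ nor the notch. By Lemma 3, no current then exceeds $1.031M$. Also $\sum|\nabla G|^2\le4$, by comparison with the indicator of $F$. So only a bounded number of fuses carry more than $0.7M$ before or after the removal.

Require $J_s$ and $J_f$ to be close to $a$. Require $e'$, and the other fuses that exceed $0.7M$, to have thresholds close to $b$, with $J_{e'}<J_e$. These are boundedly many conditions. Then $s$ fails first, because $\kappa>\sqrt2$ and $1/\sqrt2>0.7$. Next $f$ fails, because $0.756\sqrt2>1.031$.

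(b) Here $\kappa(2-\sqrt2)<1$. By Lemma 3, only tips and side fuses can fail while the crack and the ligament are long.

Mark a fuse ahead of the notch if its threshold $J$ satisfies $J>\sqrt2\min(J',J'')$, where $J'$ and $J''$ belong to its future side fuses. The marks are independent, with probability $\sqrt2\int_0^u(2t-t^2)\,dt=q$. Let $N_\pm$ count the unmarked fuses before the first mark on each side.

These counts are tight and the thresholds are continuous. So, with probability tending to one, the errors in Lemma 3 reverse none of the comparisons involved. At an unmarked position the tip fails before its side fuses, and at a marked position it cannot. ∎

The mean straight run therefore diverges as $1/q\simeq0.0286\,(\delta-\delta_c)^{-2}$.

### D. Width of minimum energy surfaces

**Theorem 4.** *For every $0<\delta<1$, the ME surface of the unnotched sample has $w\ge L^{1/3}/\ln L$ with probability tending to one.*

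Bounds of this kind are known for geodesics with prescribed endpoints [14], and the perturbation of weights used below follows Ref. [15]. We give a proof because here the surface is closed, its position is free, and $w$ is an average over the columns.

*Proof.* The ME surface is a simple dual path $\Gamma$ that winds once around the cylinder. Its arcs lift to geodesics for the weights $J$. It has at most $\kappa L$ edges. Likewise, a geodesic has at most $\kappa$ times as many edges as the lattice distance between its ends.

Put $g(J)=\min(J-a,b-J)$. Choose $\eta>0$ so small that $8^\kappa[2\eta/(b-a)]^{1/20}<1$. A union bound over paths and subsets of their edges shows that, with probability tending to one, at most $L/20$ edges of $\Gamma$ have $g<\eta$.

Set $h=\lceil L^{1/3}(\ln L)^{-2/3}\rceil$ and $\ell=Dh^3$, with $D$ a large integer. A *rectangle* consists of the $\ell h$ horizontal dual edges in $\ell$ consecutive columns and $h$ consecutive layers. Call it *heavy* if some geodesic from its left side to its right side uses at least $\ell/2$ of its edges with $g\ge\eta$.

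We first show that in $\mathbb Z^2$ the probability $P_*$ of being heavy is small when $D$ is large. Stack $K$ rectangles $B_1,\dots,B_K$. Fix two points at equal height on the two sides of $B_1$, and let $W$ be the weight of the geodesic between them. Let $E_j$ be the event that this geodesic uses at least $\eta\ell/4b$ edges of $B_j$. The bound on its length gives $\sum_jP(E_j)\le4\kappa b/\eta$.

In $B_j$ replace $J$ by $J-tg(J)$, with $t=(\ell h)^{-1/2}$. The density of the new law relative to the old one has second moment $(1-t^2)^{-\ell h}\le4$.

If $B_j$ is heavy, join its geodesic vertically to the two fixed points. The resulting path has new weight at most $W+4bKh-t\eta\ell/2$. For $\sqrt D\ge16bK/\eta$, this is at most $W-t\eta\ell/4$. Every path between the two points had old weight at least $W$, so $E_j$ holds for the new weights. The Cauchy–Schwarz inequality gives $P_*^2\le4P(E_j)$. Summing over $j$,

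$$
P_*^2\le\frac{16\kappa b}{\eta K}. \tag{16}
$$

Now suppose that $w<L^{1/3}/\ln L$. By Chebyshev's inequality, some band of $h$ layers contains the highest crossings of all but $o(L)$ columns. By planarity, $\Gamma$ visits these crossings in cyclic order. The length bound then confines all of $\Gamma$ to within $o(L)$ of the band.

If the band is within $\varepsilon L$ of a bar, then $\Gamma$ lies in one of the two extreme zones of height $2\varepsilon L$. The minimal cuts within disjoint zones of equal height are independent and identically distributed. This event therefore has probability $O(\varepsilon)$.

Otherwise, call a column *good* if its highest crossing is in the band and has $g\ge\eta$. At least $9L/10$ columns are good. A rectangle in the band is heavy if its first column, its last column and at least half of its columns are good. This fails for at most a fraction $0.4$ of its horizontal positions. Hence, for some offset, at least half of $N=\lfloor L/\ell\rfloor$ successive rectangles are heavy.

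Heaviness depends only on the weights within distance $2\kappa\ell=o(L)$. So Eq. (16) applies, and the $N$ rectangles split into $K_1(\kappa)$ classes of independent ones. A union bound over bands, offsets and subsets bounds the probability by $L^2\,2^NP_*^{N/2K_1}$.

Choose $K$, and then $D$, so that this is at most $L^2e^{-N}$. It tends to zero because $N\sim(\ln L)^2/D$. Letting $\varepsilon\to0$ completes the proof. ∎

## V. Discussion

For $0<\delta\le\delta_1$, the same thresholds produce a fracture surface of width zero and an ME surface of diverging width, with probability tending to one. For $\delta_1<\delta<\delta_c$ this still happens with probability bounded away from zero. The disorder-independent universality proposed in Ref. [4] therefore fails in the model studied there. Flatness at weak disorder is a finite size effect for the ME surface, but it persists for the brittle crack.

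The mechanism is local. An optimal cut can collect small gains over a long distance to pay for a step. A crack must turn at its tip, where a side fuse carries at most $1/\sqrt2$ of the tip current.

The proofs of Theorems 1 and 2 use only that the threshold distribution is continuous and has support $[a,b]$. The critical ratios $b/a=3/(3\pi-7)$ and $b/a=\sqrt2$ are thus the same for all such distributions. There is no conflict with Refs. [5,6], whose distributions extend to zero.

Several questions remain. We have not determined the roughness exponent above $\delta_c$, and we have not treated dilution disorder or the unnotched sample exactly at $\delta_c$. Above $\delta_c$ the damage leaves its layer with probability tending to one, but for the final surface Theorem 3 gives only a probability bounded away from zero. Equation (15) also suggests that an exponent measured near $\delta_c$ will be subject to a long crossover, since the mean straight run is already about 50 lattice spacings at $\delta=0.2$.
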